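\documentclass[12pt]{amsart}
\usepackage[a4paper, margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\cris}{\mathrm{cris}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\length}{length}

\title[Reduction of $K3$ surfaces with CM]{A short proof of Ito's theorems on the reduction of $K3$ surfaces with complex multiplication}
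\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K.~Ito determined the Picard number and the height of a good reduction of a $K3$ surface with complex multiplication and, under two integrality hypotheses, the Artin invariant of a supersingular reduction. We give a short proof of these results, valid for every prime $p$. Ito obtains the Artin invariant by computing crystalline cohomology from the Breuil--Kisin modules of Lubin--Tate characters. We show that no such computation is needed: once the complex multiplication acts on the crystal, the formula is forced by self-duality and the equality $h^{0,2}=1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_\C$ be a complex projective $K3$ surface with transcendental lattice
\[
T:=\Pic(X_\C)^{\perp}\subset H^2(X_\C,\Z(1)).
\]
Throughout, $X_\C$ has \emph{complex multiplication} (CM). This means that
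\[
E:=\End_{\mathrm{Hdg}}(T)\otimes\Q
\]
is a CM field over which $T\otimes\Q$ has dimension one. We write $c$ for the complex conjugation of $E$ and $F$ for its fixed field. The action on the line $H^{2,0}(X_\C)$ makes $E$ a subfield of $\C$. Let $X_K$ be any model of $X_\C$ over a number field $K$ with $E\subset K\subset\C$; such models exist by \cite[Corollary 3.9.4]{Rizov}.

Let $v$ be a finite place of $K$, lying over the places $\p$ of $E$, $\q$ of $F$ and $p$ of $\Q$. Residue fields are written $k(v)$, $k(\p)$, $k(\q)$. We suppose that, over some finite extension of $K_v$, the surface $X_K$ is the generic fiber of a smooth proper algebraic space $\mathscr{X}$ over the valuation ring. The geometric special fiber $Y$ of $\mathscr{X}$ is then a $K3$ surface over $k:=\overline{k(v)}$. Let $\rho(Y)$ be its Picard number and $h(Y)$ the height of its formal Brauer group.

Our purpose is to give a short proof of the two main theorems of \cite{Ito}. The first one determines $\rho(Y)$ and $h(Y)$.

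\begin{thm}[Ito {\cite[Theorem 1.1]{Ito}}]\label{thm:height}
\leavevmode
\begin{enumerate}
\item If $\q$ splits in $E$, then $\rho(Y)=22-[E:\Q]$ and $h(Y)=[E_\p:\Q_p]$.
\item If $\q$ is inert or ramified in $E$, then $Y$ is supersingular: $\rho(Y)=22$ and $h(Y)=\infty$.
\end{enumerate}
\end{thm}

When $\rho(Y)=22$, one has $\disc\Pic(Y)=-p^{2a}$ with $1\leq a\leq 10$; see \cite[Section 8]{RS}. The second theorem determines this integer $a$, the \emph{Artin invariant} of $Y$.

\begin{thm}[Ito {\cite[Theorem 1.2]{Ito}}]\label{thm:artin}
Suppose that $\q$ is inert or ramified in $E$, and that
\begin{enumerate}
\item[(i)] $p$ does not divide $\disc\Pic(X_\C)$;
\item[(ii)] $\End_{\mathrm{Hdg}}(T)\otimes\Z_{(p)}=\OO_E\otimes\Z_{(p)}$.
\end{enumerate}
Then $Y$ has Artin invariant $[k(\q):\F_p]$.
\end{thm}

\begin{rem}
For odd $p$, special cases were known before \cite{Ito}. Shimada \cite{Shimada1,Shimada2} treated surfaces of Picard number $20$, and Jang \cite{Jang} treated cyclotomic complex multiplication coming from a non-symplectic automorphism. Jang's method, which builds on work of Nygaard \cite{Nygaard}, is to study the eigenvalues of the automorphism on crystalline cohomology and on the discriminant group of $\Pic(Y)$. Our use of endomorphisms is in the same spirit.
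\end{rem}

\begin{rem}
We know of no earlier proof of the general theorems other than Ito's. Yamagishi \cite{Yamagishi} has recently proved analogues for cubic fourfolds, following Ito's method.
\end{rem}

We now describe the proofs and compare them with the original ones.

The larger simplification concerns Theorem \ref{thm:artin}. Ito first shows that $E_\p/F_\q$ is unramified by a calculation with differents, with a separate argument for $p=2$. He then expresses the $p$-adic cohomology through Lubin--Tate characters, finds its Breuil--Kisin module from the formulas of \cite{AGHM}, deduces the Frobenius of $H^2_{\cris}(Y/W(k))$, and solves for the Tate classes.

We replace all of these steps by one elementary statement, Proposition \ref{prop:key}. We take the Tate classes as coordinates, so that the Frobenius is known from the start and the unknown is the position of the crystalline lattice. Its $\p$-part is described by integers $n_i\geq 0$, indexed by the embeddings $k(\p)\hookrightarrow k$, whose sum is the Artin invariant. The equality $h^{0,2}=1$ forces $n_i\in\{0,1\}$. Self-duality then forces
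\[
n_i+n_{c(i)}=1.
\]
This identity gives both the Artin invariant and the unramifiedness of $E_\p/F_\q$, for all $p$ at once.

For Theorem \ref{thm:height} we keep the idea of Taelman \cite[Proposition 25]{Taelman} and Ito, which is to read off the Frobenius eigenvalues from the main theorem of complex multiplication. Factoring the Frobenius as an ideal of $E$ shortens the count. We also observe that the Tate conjecture is needed only in case (2), and only for surfaces of Picard number at least $2$, where Charles \cite{Charles} has given a simple proof in all characteristics.

\begin{rem}
No result of \cite{Ito} is used below. Like \cite{Ito}, we rely on Rizov's theorem and on the comparison theorem of Bhatt, Morrow and Scholze; of Kisin's functor we need only formal properties. From \cite{Ito} we take the ideas of splitting off the $\p$-part of the cohomology, transporting the action of $\OO_{E_\p}$ by functoriality, and computing the Artin invariant as a length over the factors of $\OO_{E_\p}\otimes W(k)$. The description of a supersingular $K3$ crystal as a self-dual lattice which Frobenius moves by length one is due to Ogus \cite{Ogus}; compare the special lattices of \cite{HP}. What we add is that these two properties already determine the answer.
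\end{rem}

The paper is organized as follows. Section \ref{sec:cm} draws two consequences from Rizov's theorem, and Section \ref{sec:charp} collects facts on $K3$ surfaces in characteristic $p$. Theorem \ref{thm:height} is proved in Section \ref{sec:proof1}. Section \ref{sec:key} contains the proposition on self-dual crystals, from which Theorem \ref{thm:artin} is deduced in Section \ref{sec:proof2}.

\section{The Galois action on $K3$ surfaces with CM}\label{sec:cm}

In this section, we describe the action of the inertia group $I_v\subset\Gal(\overline{K_v}/K_v)$ and of the Frobenius at $v$.

Enlarging $K$ and extending $v$ changes none of $\p$, $\q$, $Y$. We therefore assume that $\mathscr{X}$ is defined over $\OO_{K_v}$ and that $\Pic(X_K)=\Pic(X_\C)$. For every prime $\ell$ there is a decomposition of Galois modules
\[
H^2_{\et}(X_{\overline K},\Q_\ell(1))=(\Pic(X_\C)\otimes\Q_\ell)\oplus(T\otimes\Q_\ell),
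\]
with trivial action on the first summand. For $\ell\neq p$, smooth proper base change shows that this module is unramified at $v$ and identifies it with $H^2_{\et}(Y,\Q_\ell(1))$. For a finite place $\rr$ of $E$ we put $V_\rr:=(T\otimes\Q)\otimes_EE_\rr$, so that $T\otimes\Q_\ell=\bigoplus_{\rr\mid\ell}V_\rr$.

The intersection pairing on $T\otimes\Q$ satisfies
\begin{equation}\label{eq:adjoint}
\langle\alpha x,y\rangle=\langle x,c(\alpha)y\rangle\qquad(\alpha\in E).
\end{equation}
Indeed, the adjoint of $\alpha$ is again a Hodge endomorphism, and pairing $H^{2,0}$ with $H^{0,2}$ shows that it is $c(\alpha)$.

We normalize the reciprocity map $\Art_K\colon\A_K^\times\to\Gal(K^{\mathrm{ab}}/K)$ so that uniformizers give geometric Frobenius elements.

\begin{thm}[Rizov]\label{thm:rizov}
The group $\Gal(\overline K/K)$ acts on $T\otimes\A_f$ through a continuous character $\chi\colon\Gal(K^{\mathrm{ab}}/K)\to\A_{E,f}^\times$. If $x\in\A_K^\times$ and $y\in\A_{E,f}^\times$ is the finite part of the norm of $x$, then
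\[
\chi(\Art_K(x))=\eta_x\,c(y)y^{-1}
\]
for some $\eta_x\in E^\times$ with $\eta_xc(\eta_x)=1$.
\end{thm}

\begin{proof}
This is \cite[Corollary 3.9.2]{Rizov}, in the form given in \cite[Theorem 12]{Taelman}.
\end{proof}

From now on, $\ell$ is a prime different from $p$.

\begin{lem}\label{lem:local}
\leavevmode
\begin{enumerate}
\item The group $I_v$ acts trivially on $V_\rr$ for all $\rr\neq\p,c(\p)$.
\item The geometric Frobenius at $v$ acts on $T\otimes\Q_\ell$ as an element $\eta\in E^\times$ with
\[
\eta c(\eta)=1,\qquad \eta\OO_E=\p^{f}c(\p)^{-f},\qquad f:=[k(v):k(\p)].
\]
\end{enumerate}
\end{lem}

\begin{proof}
Apply Theorem \ref{thm:rizov} to $x\in K_v^\times\subset\A_K^\times$. The id\`ele $y$ is $1$ away from $\p$. Hence $\Art_K(x)$ acts as $\eta_x$ on $V_\rr$ for all $\rr\neq\p,c(\p)$, and in particular on $T\otimes\Q_\ell$.

As $x$ runs through the units, $\Art_K(x)$ runs through the image of $I_v$. This group acts trivially on $T\otimes\Q_\ell$, so $\eta_x=1$, which proves (1). If $x$ is a uniformizer, then $y$ generates the ideal $\p^f$. Since $\chi$ has compact image, every component of $\eta_xc(y)y^{-1}$ is a unit, which proves (2).
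\end{proof}

\section{Frobenius invariants of $K3$ surfaces}\label{sec:charp}

In this section, we recall how the height, the Picard number and the Artin invariant of $Y$ are read from its cohomology.

Let $P(t)\in\Q[t]$ be the characteristic polynomial of the geometric Frobenius of $k(v)$ on $H^2_{\et}(Y,\Q_\ell(1))$. Among its roots in $\overline{\Q}_p$, counted with multiplicity, let $s$ be the number with positive valuation and $r$ the number which are roots of unity.

\begin{prop}\label{prop:roots}
\leavevmode
\begin{enumerate}
\item We have $h(Y)=s$ if $s>0$, and $h(Y)=\infty$ if $s=0$.
\item We have $\rho(Y)\leq r$, with equality if $\rho(Y)\geq2$.
\end{enumerate}
\end{prop}

\begin{proof}
The slopes of $H^2_{\cris}$ are $1-1/h$, $1$, $1+1/h$ with multiplicities $h$, $22-2h$, $h$ if $h=h(Y)$ is finite, and they all equal $1$ otherwise \cite[II.7.2]{Illusie}. The crystalline and $\ell$-adic characteristic polynomials agree \cite[Theorem 1]{KM}, which gives (1).

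The inequality in (2) holds because a power of Frobenius fixes the subspace $\Pic(Y)\otimes\Q_\ell$. The equality says that no power of Frobenius fixes a non-zero vector orthogonal to this subspace. This is the Tate conjecture for $K3$ surfaces of Picard number at least $2$ over finite fields of any characteristic \cite[Theorem 1.4]{Charles}.
\end{proof}

Let $W:=W(k)$, with Frobenius $\sigma$. By a \emph{crystal} we mean a finite free $W$-module $M$ with a $\sigma$-linear bijection $\Phi$ of $M[1/p]$; we do not require $\Phi M\subset M$. Put $M^\Phi:=\{x\in M\mid\Phi x=x\}$. The map $M^\Phi\otimes_{\Z_p}W\to M$ is injective, because a shortest linear relation among fixed vectors, scaled so that one coefficient is $1$, has all its coefficients fixed by $\sigma$. We define
\[
a(M):=\length_W M/(M^\Phi\otimes_{\Z_p}W),\qquad
b(M):=\length_W (M+\Phi M)/M,
\]
where $a(M)$ may be infinite. Both invariants are additive in direct sums, and both vanish on the unit crystal $(W,\sigma)$.

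Let $H$ be the crystal $H^2_{\cris}(Y/W)$ with $\Phi:=p^{-1}\varphi$, where $\varphi$ is the crystalline Frobenius.

\begin{lem}\label{lem:H}
If $\rho(Y)=22$, then $a(H)$ is the Artin invariant of $Y$, and $b(H)\leq1$.
\end{lem}

\begin{proof}
The Chern class identifies $\Pic(Y)\otimes\Z_p$ with $H^\Phi$ \cite[Corollary 1.6]{Ogus}. The cup product on $H$ is perfect and extends the intersection pairing. So $\disc\Pic(Y)$ has $p$-adic valuation $2a(H)$.

Multiplication by $p$ identifies $(H+\Phi H)/H$ with the image of $\varphi$ on $H/pH=H^2_{\mathrm{dR}}(Y/k)$. The absolute Frobenius kills differential forms of positive degree, so its action on $H^2_{\mathrm{dR}}(Y/k)$ factors through the line $H^2(Y,\OO_Y)$. Hence $b(H)\leq 1$.
\end{proof}

\section{Proof of Theorem \ref{thm:height}}\label{sec:proof1}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:height}}]
Put $n:=[E:\Q]$. The Picard number $22-n$ of $X_\C$ is even and positive, so specialization gives $\rho(Y)\geq22-n\geq2$. By Lemma \ref{lem:local} (2),
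\[
P(t)=(t-1)^{22-n}\prod_{\tau\colon E\hookrightarrow\overline{\Q}_p}(t-\tau(\eta)).
\]

Suppose that $\q$ splits, so that $c(\p)\neq\p$. Then $\tau(\eta)$ has positive valuation exactly when $\tau$ induces the place $\p$, whence $s=[E_\p:\Q_p]$. As $\eta$ is not a unit, no $\tau(\eta)$ is a root of unity, whence $r=22-n$.

Suppose that $\q$ does not split, so that $c(\p)=\p$. Then $\eta$ is a unit of $\OO_E$, and its complex conjugates all have absolute value $1$ because $\eta c(\eta)=1$. Thus $\eta$ is a root of unity, whence $s=0$ and $r=22$.

In both cases Proposition \ref{prop:roots} gives the result.
\end{proof}

\section{Self-dual crystals with CM}\label{sec:key}

In this section, we prove the statement of linear algebra behind Theorem \ref{thm:artin}. For the rest of the paper, $\q$ does not split in $E$. Thus $c$ is an involution of $\OO:=\OO_{E_\p}$.

\begin{prop}\label{prop:key}
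Let $M$ be a crystal of rank $[E_\p:\Q_p]$ on which the $\Z_p$-algebra $\OO$ acts by endomorphisms of crystals. Suppose that $M$ has a perfect $W$-bilinear pairing such that
\[
\langle\Phi x,\Phi y\rangle=\sigma\langle x,y\rangle,\qquad
\langle\alpha x,y\rangle=\langle x,c(\alpha)y\rangle\quad(\alpha\in\OO).
\]
If $0<a(M)<\infty$ and $b(M)\leq1$, then $E_\p/F_\q$ is unramified and $a(M)=[k(\q):\F_p]$.
\end{prop}

\begin{proof}
Let $\pi$ be a uniformizer of $\OO$ and put $d:=[k(\p):\F_p]$. The ring
\[
A:=\OO\otimes_{\Z_p}W=\prod_{i\in\Z/d\Z}A_i
\]
has one factor for each embedding $\tau_i\colon k(\p)\hookrightarrow k$. Each $A_i$ is a discrete valuation ring with uniformizer $\pi$ and residue field $k$. We number the factors so that $1\otimes\sigma$ maps $A_i$ onto $A_{i+1}$. The involution $c\otimes1$, again written $c$, maps $A_i$ onto $A_{c(i)}$, where $\tau_{c(i)}=\tau_i\circ c$.

Since $a(M)$ is finite, the torsion-free $\OO$-module $M^\Phi$ has $\Z_p$-rank $[E_\p:\Q_p]$, so it is free of rank one. A choice of generator gives identifications
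\[
M^\Phi=\OO,\qquad A\subset M\subset A[1/p],\qquad\Phi=1\otimes\sigma.
\]
As $M$ is a finitely generated $A$-module, there are integers $n_i\geq0$ with
\[
M=\prod_i\pi^{-n_i}A_i,\qquad a(M)=\sum_in_i.
\]
Some $n_i$ is positive, because $a(M)>0$. Some $n_i$ is zero, because otherwise $\pi^{-1}$ would lie in $M^\Phi=\OO$.

We first use the bound on $b(M)$. Since $\Phi M=\prod_i\pi^{-n_{i-1}}A_i$, we have
\[
1\geq b(M)=\sum_i\max(n_{i-1}-n_i,\,0)\geq\max_in_i.
\]
The last inequality holds because the cyclic sequence $(n_i)$ has to descend from its maximum to $0$. So the set of values of $(n_i)$ is exactly $\{0,1\}$.

We next use self-duality. The pairing is non-degenerate and $\Z_p$-valued on $M^\Phi=\OO$. The dual lattice of $\OO$ in $E_\p$ is stable under $\OO$, so it is $\pi^{-m}\OO$ for some integer $m$. Extending scalars to $W$, we see that the dual lattice of $A$ is $\pi^{-m}A$. Write $M=gA$ with $g=(\pi^{-n_i})_i$. Since $\langle x,gA\rangle=\langle c(g)x,A\rangle$, the dual lattice of $M$ is $c(g)^{-1}\pi^{-m}A$. It equals $M$, so $gc(g)A=\pi^{-m}A$, that is,
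\[
n_i+n_{c(i)}=m\qquad\text{for all }i.
\]
An index with $n_i=0$ gives $m\leq1$, and an index with $n_i=1$ gives $m\geq1$. Hence $m=1$.

Summing over $i$ gives $2a(M)=d$. Since $m$ is odd, we also have $c(i)\neq i$, so $c$ acts non-trivially on $k(\p)$. Therefore $E_\p/F_\q$ is unramified and $d=2[k(\q):\F_p]$.
\end{proof}

\section{Proof of Theorem \ref{thm:artin}}\label{sec:proof2}

In this section, we apply Proposition \ref{prop:key} to a direct summand of $H$. Let $L$ be the completed maximal unramified extension of $K_v$; its absolute Galois group is $I_v$. A \emph{crystalline lattice} is a Galois-stable $\Z_p$-lattice in a crystalline representation of this group. We put
\[
\Lambda:=H^2_{\et}(X_{\overline K},\Z_p(1))=H^2(X_\C,\Z(1))\otimes\Z_p.
\]
The following general theorem, which does not involve complex multiplication, is all that we need from $p$-adic Hodge theory.

\begin{thm}[Kisin; Bhatt, Morrow, Scholze]\label{thm:functor}
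There is a $\Z_p$-linear, rank-preserving tensor functor $\mathbf{M}$ from crystalline lattices to crystals. The lattice $\Lambda$ is crystalline, and $\mathbf{M}(\Lambda)\simeq H$.
\end{thm}

\begin{proof}
Let $\mathfrak{M}$ be Kisin's tensor functor from crystalline lattices to finite free Breuil--Kisin modules over $W[[u]]$ \cite[Theorem 1.2.1]{Kisin}, and put $\mathbf{M}:=\sigma^*(\mathfrak{M}/u\mathfrak{M})$. The crystalline cohomology of $Y$ is torsion-free. So \cite[Theorem 14.6]{BMS} says that $H^2_{\et}(X_{\overline K},\Z_p)$ is crystalline and that $\mathbf{M}$ sends it to $(H^2_{\cris}(Y/W),\varphi)$; for models which are algebraic spaces, see \cite[Theorem 2.4]{CLL}. It remains to twist by $\mathbf{M}(\Z_p(1))\simeq(W,p^{-1}\sigma)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:artin}}]
The intersection pairing $\Lambda\otimes\Lambda\to\Z_p$ is perfect and $I_v$-invariant. By (i), $\Lambda$ is the orthogonal direct sum of $\Pic(X_\C)\otimes\Z_p$ and $T_p:=T\otimes\Z_p$. By (ii), $T_p$ is a module over $\OO_E\otimes\Z_p=\prod_{\rr\mid p}\OO_{E_\rr}$, and this action commutes with $I_v$ by Theorem \ref{thm:rizov}. Let $e$ be the idempotent of the factor $\OO$. It is self-adjoint by \eqref{eq:adjoint}, since $c(\p)=\p$. We obtain an orthogonal decomposition of crystalline lattices
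\[
\Lambda=\Lambda_0\oplus\Lambda_1,\qquad
\Lambda_0:=(\Pic(X_\C)\otimes\Z_p)\oplus(1-e)T_p,\qquad
\Lambda_1:=eT_p.
\]
By Lemma \ref{lem:local} (1), $I_v$ acts trivially on $\Lambda_0$. Hence Theorem \ref{thm:functor} gives
\[
H\simeq(W,\sigma)^{\oplus(22-[E_\p:\Q_p])}\oplus M,\qquad M:=\mathbf{M}(\Lambda_1).
\]
By Theorem \ref{thm:height} (2) and Lemma \ref{lem:H}, we have $b(M)=b(H)\leq1$, and $a(M)=a(H)$ is the Artin invariant of $Y$. In particular, $0<a(M)<\infty$.

The crystalline lattice $\Lambda_1$ has rank $[E_\p:\Q_p]$. It carries an action of $\OO$ and a perfect pairing $\Lambda_1\otimes\Lambda_1\to\Z_p$, related by \eqref{eq:adjoint}. A tensor functor preserves perfect pairings and identities between morphisms. So $M$ carries an action of $\OO$ and a perfect pairing of crystals $M\otimes M\to(W,\sigma)$, related in the same way. Proposition \ref{prop:key} now gives $a(M)=[k(\q):\F_p]$.
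\end{proof}

\begin{rem}
The invariants $a$ and $b$ do not depend on a pairing. For this reason, we did not have to compare the pairing on $M$ with the crystalline cup product.
\end{rem}

\begin{rem}
Hypotheses (i) and (ii) can be replaced by a condition at $\p$ alone: it suffices that the lattice $\Lambda_1:=\Lambda\cap V_\p$ be unimodular and stable under $\OO$. Indeed, in that case $\Lambda=\Lambda_1^\perp\oplus\Lambda_1$, the group $I_v$ acts trivially on $\Lambda_1^\perp$ by Lemma \ref{lem:local} (1), and the rest of the proof is unchanged.
\end{rem}

\end{document}
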